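# Hutchinson's theorem in every sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a polynomial with positive coefficients and let $0<\theta<\pi$. Suppose that no block of consecutive terms of $f$ of length less than $3\pi/\theta$ vanishes in the sector $|\arg z|<\theta$. We prove that $f$ does not vanish there either, even after its coefficients are multiplied by an arbitrary log-concave sequence. This determines the optimal zero-free sector under any system of inequalities $c_j^2\ge b_jc_{j-1}c_{j+1}$. As consequences, we solve Handelman's problem on highly log-concave polynomials for every angle, determine the cone of roots of Steiner polynomials in every dimension, and find sharp zero-free regions for Lorentzian polynomials and for Laplace transforms of strongly log-concave measures.

## 1. Introduction

For a polynomial $f(z)=\sum_{j=0}^n c_jz^j$ with positive coefficients, put
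$$\beta_j(f)=\frac{c_j^2}{c_{j-1}c_{j+1}}\quad(0<j<n),\qquad S_\theta=\{z\ne0:\ |\arg z|<\theta\}.$$
A *section* of $f$ is a polynomial $f_{p,q}=\sum_{j=p}^q c_jz^j$ with $0\le p\le q\le n$. Its *length* is $q-p$. We ask what lower bounds on the quotients $\beta_j$ imply about the arguments of the zeros of $f$.

### Previous results

**The angle $\pi$.** Hutchinson [Hu] proved that all sections of $f$ have only real zeros if and only if all $\beta_j\ge4$. See also Kurtz [Ku].

**The angle $\pi/2$.** The threshold for Hurwitz stability is the real root $1.4655\ldots$ of $\beta^3-\beta^2-1$; see Lipatov and Sokolov [LS] and Katkova and Vishnyakova [KV]. The reduction of stability to sections of degree five is known in control theory, where it is attributed to Lipatov and Sokolov.

**Angles between $\pi/2$ and $\pi$.** Handelman [Ha] found, for $n\ge 6$ and $\pi/2\le\theta<\pi$, the least $\beta$ such that $\min_j\beta_j\ge\beta$ excludes zeros from $S_\theta$. He left the range $\theta<\pi/2$ open. As $\theta\to0$, he placed the threshold asymptotically between $1+\theta^2/(4\pi^2)$ and $1+(16\log2)\theta^2/\pi^2$. He also expected it to be eventually independent of the degree.

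**Newton's inequalities.** Henk, Hernández Cifre and Saorín [HHS] studied the set of roots of the Steiner polynomials $\operatorname{vol}(K+zE)$ of convex bodies $K,E\subset\mathbb R^n$, a question originating in a problem of Teissier. They showed that these are exactly the polynomials satisfying Newton's inequalities, in the sense defined below. They also showed that the roots in the upper half-plane form a closed convex cone, and that stability holds exactly for $n\le9$. The cone was described explicitly for $n\le4$. Their computations suggested that its boundary always comes from a truncated binomial polynomial.

### New results

Call a sequence $u=(u_0,\dots,u_n)$ *log-concave* if it is nonnegative, its support is a nonempty interval of integers, and $u_j^2\ge u_{j-1}u_{j+1}$ for $0<j<n$. Write $f_u=\sum u_jc_jz^j$.

**Theorem 1.** *Let $0<\theta<\pi$, and let $f=\sum_{j=0}^nc_jz^j$ have positive coefficients. The following are equivalent.*

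**(a)** *No section of $f$ of length less than $3\pi/\theta$ has a zero in $S_\theta$.*

**(b)** *For every real $x$ with $\frac{\pi}{2\theta}<x<n-\frac{\pi}{2\theta}$, there is $r>0$ such that*
$$\sum_{\substack{0\le j\le n\\ |j-x|<3\pi/(2\theta)}}c_jr^j\cos((j-x)\theta)\ge0 .$$

**(c)** *For every log-concave $u$, the polynomial $f_u$ has no zero in $S_\theta$.*

*Moreover, suppose these conditions hold and $f_u$ has a zero of argument $\theta$ for some log-concave $u$. Then $u$ is a geometric progression on its support $\{p,\dots,q\}$, and $q-p<3\pi/\theta$.*

At $\theta=\pi$, condition (a) says that all $\beta_j\ge4$, and the equivalence of (a) and (c) becomes Hutchinson's theorem. The coefficients of $f$ need not be log-concave. The bound on the length in (a) is optimal to within one for every $\theta$ (see the end of Section 3). By taking partial sums, (a) also excludes zeros in $S_\theta$ for entire functions with positive coefficients.

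Theorem 1 settles the extremal problem for arbitrary lower bounds on the quotients.

**Corollary 2.** *Let $n\ge2$ and $b_1,\dots,b_{n-1}>0$. Choose $f$ with positive coefficients and $\beta_j(f)=b_j$. Let $\alpha$ be the least value of $|\arg z|$ over the nonzero zeros of its sections.*

*Then $S_\alpha$ is the largest sector $S_\theta$ that is zero-free for all polynomials $g$ of degree $n$ with positive coefficients and all $\beta_j(g)\ge b_j$. The nonzero zeros of the polynomials $f_u$, with $u$ log-concave, fill exactly the set $\{z\neq 0:|\arg z|\ge\alpha\}$.*

For constant bounds the answer is explicit. Define
$$T_m(\beta,\theta)=\sum_{j=0}^m\beta^{-(j-m/2)^2/2}\cos((j-m/2)\theta).$$
Let $\kappa$ be the unique positive solution of
$$\int_0^{3\pi/2}e^{-\kappa y^2/2}\cos y\,dy=0,$$
and put $\tau=\kappa^{-1/2}$. Existence and uniqueness are proved in Section 3. Numerically, $\kappa\approx0.1506$ and $\tau\approx2.577$. No proof uses these approximations.

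**Theorem 3 (Handelman's problem).** *Let $0<\theta<\pi$, and let $N$ be the largest integer less than $3\pi/\theta$. For $m\in\{N-1,N\}$, the equation $T_m(\beta,\theta)=0$ has a unique positive root $\beta=\lambda_m(\theta)$. Put*
$$B(\theta)=\max\{\lambda_{N-1}(\theta),\lambda_N(\theta)\}.$$

1. *If $f$ has positive coefficients and all $\beta_j(f)\ge B(\theta)$, then $f$ has no zero in $S_\theta$. If also $\deg f>N$, all its zeros satisfy $|\arg z|>\theta$.*
2. *If $0<\beta<B(\theta)$ and $n\ge N$, some polynomial of degree $n$ with positive coefficients and all $\beta_j\ge\beta$ has a zero in $S_\theta$.*
3. *As $\theta\to0$, we have $\log B(\theta)=\kappa\theta^2+O(\theta^4)$.*

The four branches of Handelman's formula are $\lambda_2,\dots,\lambda_5$. As a new example, $B(\pi/3)\approx1.182$ is the positive root of
$$\beta^8+\beta^{15/2}-\beta^6-2\beta^{7/2}-1=0.$$

Say that a polynomial *satisfies Newton's inequalities of order $n$* if it equals $\sum_{j=0}^n\binom nju_jz^j$ with $u$ log-concave. For $n\ge3$, define
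$$\theta_n=\min\Big\{|\arg z|:\ z\neq0,\ \ \sum_{j=p}^q\binom njz^j=0\ \text{ for some }0\le p<q\le n\Big\}.$$
This is a minimum over an explicit finite set.

**Theorem 4 (Steiner and Lorentzian polynomials).** *Let $n\ge3$.*

1. *The zeros of all polynomials satisfying Newton's inequalities of order $n$ fill exactly the set $\{0\}\cup\{|\arg z|\ge\theta_n\}$. The same holds for all nonzero Steiner polynomials in $\mathbb R^n$.*
2. *Any such polynomial with a zero of argument $\theta_n$ has the form $C\sum_{j=p}^q\binom nj(\lambda z)^j$, where $C,\lambda>0$ and $q-p<3\pi/\theta_n$.*
3. *We have $\theta_n=2\tau n^{-1/2}+O(n^{-3/2})$.*
4. *A nonzero Lorentzian polynomial of degree $n$, in any number of variables, does not vanish when all variables lie in $S_{\theta_n/2}$. No larger angle has this property, even for basis generating polynomials of matroids of rank $n$.*

**Theorem 5 (strongly log-concave measures).** *Let $\mu$ be a probability measure on $\mathbb R^d$ with density $e^{-|x|^2/2}u(x)$, where $u$ is a log-concave function. Then*
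$$\int e^{z\cdot x}\,d\mu(x)\ne0\qquad\text{for all }z\in\mathbb C^d\text{ with }|\operatorname{Im}z|<\tau .$$
*The constant $\tau$ is optimal in every dimension.*

**Sources of the method.** Applying Descartes' rule along a ray is classical, as is comparing a concave function with a chord. The alternating-sum argument in Lemma 8 is Hutchinson's, applied to blocks of terms. Handelman [Ha] already grouped terms into three central blocks, and anticipated the relevance of degree about $3\pi/\theta$. The new point is that the three-block condition (b) is necessary, sufficient and preserved by log-concave multipliers, so no numerical tail estimates are needed.

## 2. Proof of Theorem 1

Fix $\theta\in(0,\pi)$ and put $\ell=\pi/\theta>1$. In this section $j$ ranges over $\{0,\dots,n\}$. For real $x$ and $r>0$, define
$$A_x(r)=\sum_{|j-x|<\ell/2}c_jr^j\cos((j-x)\theta).$$
Every term is positive. Since $\ell>1$,
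$$A_x\not\equiv0\iff-\ell/2<x<n+\ell/2. \tag{1}$$
Put $J(x)=\{j:|j-x|<3\ell/2\}$, and define
$$G_x(r)=\operatorname{Re}\big(e^{-ix\theta}f(re^{i\theta})\big)=\sum_{k\in\mathbb Z}(-1)^kA_{x+k\ell}(r),$$
$$W_x(r)=\sum_{j\in J(x)}c_jr^j\cos((j-x)\theta)=A_x(r)-A_{x-\ell}(r)-A_{x+\ell}(r).$$
We write $W_x^f$ when the polynomial needs to be specified.

Call $x$ *inner* if $\ell/2<x<n-\ell/2$. By (1), this means that $A_{x-\ell}$, $A_x$ and $A_{x+\ell}$ are all nonzero. For inner $x$, the set $J(x)$ has at least three elements, and the lowest and highest terms of $W_x$ have negative coefficients. Condition (b) says that, for each inner $x$, the polynomial $W_x$ is nonnegative somewhere on $(0,\infty)$.

We use the following observation twice.

> **Compactness.** Suppose real polynomials $\sum_{j=p}^qd_{j,\nu}r^j$ converge coefficientwise to a polynomial whose coefficients of $r^p$ and $r^q$ are negative. If the $\nu$-th polynomial is nonnegative at $r_\nu>0$, then a subsequence of $(r_\nu)$ converges in $(0,\infty)$.

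Indeed, for large $\nu$ these polynomials are all negative on $(0,\infty)$ outside a fixed compact subinterval.

**Lemma 6.** *Condition (a) implies (b).*

*Proof.* Let $x$ be inner and write $J(x)=\{p,\dots,q\}$. Then $p<x<q$ and $q-p<3\ell$. By (a), the section $P=f_{p,q}$ has a holomorphic logarithm on $S_\theta$ that is real on the positive axis.

Fix $0<\varphi<\theta$. The function $\operatorname{Im}\log P(re^{i\varphi})$ tends to $p\varphi$ as $r\to0$ and to $q\varphi$ as $r\to\infty$. It therefore equals $x\varphi$ at some $r_\varphi>0$. At that point,
$$\sum_{j=p}^qc_jr_\varphi^j\cos((j-x)\varphi)=|P(r_\varphi e^{i\varphi})|>0 .$$
Let $\varphi\uparrow\theta$. By compactness, $r_\varphi$ has a limit point $r\in(0,\infty)$, and $W_x(r)\ge0$. ∎

**Lemma 7.** *If $f$ satisfies (b) and $u$ is positive and log-concave, then $f_u$ satisfies (b). If moreover $x$ is inner and $u$ is not geometric on $J(x)$, then $W_x^{f_u}$ takes a positive value on $(0,\infty)$.*

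*Proof.* Let $U$ be the piecewise linear interpolant of $\log u_j$ on $[0,n]$. It is concave. Fix an inner $x$, and let $a+bt$ be the affine function that agrees with $U(t)$ at $t=x\pm\ell/2$.

The concave function $D(t)=U(t)-a-bt$ is nonnegative for $|t-x|\le\ell/2$ and nonpositive elsewhere. Hence
$$(e^{D(j)}-1)\cos((j-x)\theta)\ge0\qquad(j\in J(x)).$$
Choose $r>0$ with $W_x^f(r)\ge0$. Then
$$e^{-a}W_x^{f_u}(re^{-b})=\sum_{j\in J(x)}e^{D(j)}c_jr^j\cos((j-x)\theta)\ \ge\ W_x^f(r)\ \ge\ 0 .$$

Write $J(x)=\{p,\dots,q\}$. Equality in the first inequality forces $D(p)=D(q)=0$. Since $D$ is concave and also vanishes at the interior points $x\pm\ell/2$, it then vanishes on $[p,q]$. In that case $u$ is geometric on $J(x)$. ∎

**Lemma 8.** *Suppose $f$ satisfies (b) and $f(\rho e^{i\theta})=0$ for some $\rho>0$. Then there is an inner $x$ such that*

- *$x\le3\ell/2$ and $n-x\le3\ell/2$;*
- *$G_x=W_x\le0$ on $(0,\infty)$, and this polynomial vanishes there only at $\rho$.*

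*Proof.* We have $G_y(\rho)=0$ for every real $y$. Choose $y$ so that also
$$G_y'(\rho)=\operatorname{Re}\big(e^{-iy\theta}e^{i\theta}f'(\rho e^{i\theta})\big)=0 .$$
Let $x_0<\dots<x_m$ be the points of $y+\ell\mathbb Z$ in $(-\ell/2,n+\ell/2)$. There is at least one, because this interval has length greater than $\ell$. Put $a_k=A_{x_k}$ for $0\le k\le m$, and $a_{-1}=a_{m+1}=0$. Then
$$G:=\sum_{k=0}^m(-1)^ka_k=\pm G_y .$$
The polynomials $a_0,\dots,a_m$ are nonzero, and every exponent in $a_{k+1}$ exceeds every exponent in $a_k$. So the coefficients of $G$ have exactly $m$ sign changes. By Descartes' rule, $G$ has at most $m$ positive zeros counted with multiplicity. Since $\rho$ is a multiple zero, $m\ge2$ and
$$G\text{ has at most }m-1\text{ distinct positive zeros.} \tag{2}$$

For $0\le k\le m$, choose $r_k>0$ such that
$$a_k(r_k)\ge a_{k-1}(r_k)+a_{k+1}(r_k). \tag{3}$$
For $0<k<m$ this is possible by (b), because $x_k$ is inner. For $k=0$ and $k=m$, we make (3) strict by taking $r_0$ small and $r_m$ large. In every case $a_k(r_k)>a_{k\pm1}(r_k)$.

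For $0\le k<m$, the ratio $a_{k+1}/a_k$ is strictly increasing on $(0,\infty)$, by the ordering of the exponents. It is less than $1$ at $r_k$ and greater than $1$ at $r_{k+1}$. It follows that $r_0<\dots<r_m$, and then that
$$a_0(r_k)<\dots<a_k(r_k)>\dots>a_m(r_k).$$
With all terms evaluated at $r_k$, we have
$$(-1)^kG=(a_k-a_{k-1}-a_{k+1})+(a_{k+2}-a_{k+3}+\cdots)+(a_{k-2}-a_{k-3}+\cdots),$$
where the last two brackets involve only indices in $\{0,\dots,m\}$. The first bracket is nonnegative, and is positive for $k=0,m$. Each of the other brackets is positive unless it is empty. Thus $(-1)^kG(r_k)>0$, except when $m=2$, $k=1$ and equality holds in (3).

If this exception did not occur, $G$ would have $m$ distinct positive zeros, contradicting (2). So $m=2$, and equality holds in (3) for every admissible choice of $r_1$.

Take $x=x_1$. We have shown that $G_x=W_x\le0$ on $(0,\infty)$. By (2), its only positive zero is $\rho$. Finally, $x\pm2\ell\notin(-\ell/2,n+\ell/2)$, which gives the two inequalities for $x$. ∎

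### Equivalence of (a), (b) and (c)

Condition (c) implies (a), by taking $u$ to be the indicator of an interval. Lemma 6 gives (a)⇒(b).

Assume (b), and first let $u$ be positive and log-concave. For $t>0$, put
$$g_t(z)=\sum_j e^{-tj^2}u_jc_jz^j .$$
The multiplier $e^{-tj^2}u_j$ is log-concave and is not geometric on any three consecutive indices. By Lemma 7, $W_x^{g_t}$ takes a positive value for every inner $x$. By Lemma 8, $g_t$ has no zero on the ray $\arg z=\theta$. Since $g_t$ is real and $g_t(0)>0$, it has no zero on $\partial S_\theta$.

The degree of $g_t$ is constant, so its number of zeros in $S_\theta$ is independent of $t>0$. For large $t$, all $\beta_j(g_t)\ge4$, and all zeros are negative by Hutchinson's theorem. Hence no $g_t$ vanishes in $S_\theta$. Letting $t\to0$ and applying Hurwitz's theorem gives the same conclusion for $f_u$.

Finally, a log-concave sequence with support $\{p,\dots,q\}$ is a limit of positive log-concave sequences. To see this, extend it by $u_p\varepsilon^{p-j}$ for $j<p$ and by $u_q\varepsilon^{j-q}$ for $j>q$, and let $\varepsilon\to0$. Another application of Hurwitz's theorem proves (c).

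### The case of a zero on the boundary

Suppose (a)–(c) hold and $f_u(\rho e^{i\theta})=0$, where $\rho>0$ and $u$ has support $\{p,\dots,q\}$. The polynomial $z^{-p}f_{p,q}$ also satisfies (a). We may therefore assume that $u$ is positive on $\{0,\dots,n\}$.

By Lemma 7, $g=f_u$ satisfies (b). Apply Lemma 8 to $g$ to obtain $x$. In the rest of this proof, $G$ and $W$ refer to $g$. We claim that $x<3\ell/2$ and $n-x<3\ell/2$.

Suppose instead that $x=3\ell/2$. For small $\delta>0$, the point $x+\delta$ is inner and $J(x+\delta)=\{1,\dots,n\}$. Since $\cos((x+\delta)\theta)=\sin(\delta\theta)$,
$$W_{x+\delta}=G_{x+\delta}-g(0)\sin(\delta\theta)=\cos(\delta\theta)\,G_x+\sin(\delta\theta)\big(G_{x+\ell/2}-g(0)\big). \tag{4}$$
Choose $r_\delta>0$ with $W_{x+\delta}(r_\delta)\ge0$. Since $G_x\le0$, equation (4) gives
$$G_{x+\ell/2}(r_\delta)\ge g(0). \tag{5}$$

The set $J(x+\delta)$ contains $J(x)$. It has an additional element only if $n=x+3\ell/2$, and the corresponding term of $W_{x+\delta}$ is then negative. After discarding this term, compactness shows that $r_\delta$ has a limit point $r_*\in(0,\infty)$ as $\delta\to0$.

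By (4), $G_x(r_*)\ge0$, so $r_*=\rho$. Now (5) gives $0=G_{x+\ell/2}(\rho)\ge g(0)>0$, a contradiction. The case $n-x=3\ell/2$ is symmetric: pass to $z^ng(1/z)$, replacing $x$ by $n-x$ and $\rho$ by $1/\rho$. This proves the claim.

Consequently $n<3\ell$ and $J(x)=\{0,\dots,n\}$. Since $W_x^g\le0$, Lemma 7 shows that $u$ is geometric. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

Theorem 1, applied to every $\theta<\alpha$, shows that no $f_u$ vanishes in $S_\alpha$.

Conversely, take a section with a zero of argument $\alpha$, and multiply its coefficients by $e^{-tj^2}$ for $t\ge0$. The least value of $|\arg z|$ over its nonzero zeros is continuous in $t$. It equals $\alpha$ at $t=0$ and equals $\pi$ for large $t$. Hence every argument in $[\alpha,\pi]$ occurs. Geometric multipliers give every modulus, and conjugation gives the negative arguments.

The polynomials $g$ in the statement are exactly the $f_u$ with $u$ positive and log-concave. They approximate every section, so they have zeros with arguments arbitrarily close to $\alpha$. ∎

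## 3. Proof of Theorem 3

Keep $\ell=\pi/\theta$, so that $N<3\ell\le N+1$.

**The roots $\lambda_m$.** Let $m\in\{N-1,N\}$. Then $\ell<3\ell-2\le m<3\ell$. With $t$ running over $-m/2,-m/2+1,\dots,m/2$,
$$\beta^{\ell^2/8}T_m(\beta,\theta)=\sum_t\beta^{(\ell^2/4-t^2)/2}\cos(t\theta).$$
In each term, the exponent of $\beta$ has the same sign as the cosine. There is a positive term, at $t=0$ or $t=1/2$, and a negative term, at $t=m/2$. The sum therefore increases strictly from $-\infty$ to $+\infty$ on $0<\beta<\infty$. So $\lambda_m$ exists and is unique, and
$$T_m(\beta,\theta)\ge0\iff\beta\ge\lambda_m(\theta). \tag{6}$$

Let $E_n(z)=\sum_{j=0}^n\beta^{-j^2/2}z^j$. All its quotients equal $\beta$. For integers $p\le q$ and $c=(p+q)/2$, completing the square gives
$$\sum_{j=p}^q\beta^{-j^2/2}(\beta^ce^{i\varphi})^j=\beta^{c^2/2}e^{ic\varphi}\,T_{q-p}(\beta,\varphi). \tag{7}$$

**Part 1.** Let $\beta=B(\theta)$. We verify (b) for $E_n$. Let $x$ be inner, and let $p,\dots,q$ be all the integers in $(x-3\ell/2,x+3\ell/2)$, including any outside $[0,n]$. Then $q-p\in\{N-1,N\}$, and $c=(p+q)/2$ satisfies $|c-x|<1/2$. By (6) and (7),
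$$\sum_{j=p}^q\beta^{-j^2/2}\beta^{cj}\cos((j-x)\theta)=\beta^{c^2/2}\cos((c-x)\theta)\,T_{q-p}(\beta,\theta)\ge0. \tag{8}$$
Since $x$ is inner, each term with $j\notin[0,n]$ has $\ell/2<|j-x|<3\ell/2$ and is negative. Deleting these terms gives $W_x(\beta^c)\ge0$.

Every polynomial of degree $n$ with positive coefficients and all quotients at least $\beta$ has the form $(E_n)_u$, with $u$ positive and log-concave. Both assertions of part 1 now follow from Theorem 1.

**Part 2.** If $\beta<B(\theta)$, then $T_m(\beta,\theta)<0$ for some $m\in\{N-1,N\}$. Since $T_m(\beta,0)>0$, there is $\varphi\in(0,\theta)$ with $T_m(\beta,\varphi)=0$. By (7), $E_m$ has a zero in $S_\theta$.

For $n\ge N$, approximate $E_m$ by polynomials $(E_n)_u$ with $u$ positive and log-concave. Sufficiently close approximations also have a zero in $S_\theta$.

**Part 3.** Put
$$h_k(y)=e^{k(\pi^2/4-y^2)/2}\cos y,\qquad H(k)=\int_{-3\pi/2}^{3\pi/2}h_k(y)\,dy .$$
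The function $(\pi^2/4-y^2)\cos y$ is positive almost everywhere on the interval of integration, so $H'>0$. Also $H(0)=-2$, and $H(k)\to\infty$ as $k\to\infty$. Thus $H$ has a unique zero, which is the number $\kappa$.

For $m\in\{N-1,N\}$, the quantity $\theta e^{k\pi^2/8}T_m(e^{k\theta^2},\theta)$ is the midpoint sum with mesh $\theta$ for the integral of $h_k$ over $[-(m+1)\theta/2,(m+1)\theta/2]$. The midpoint rule has error $O(\theta^2)$. The endpoints are within $\theta/2$ of $\pm3\pi/2$, where $h_k$ vanishes, so moving them to $\pm3\pi/2$ also costs $O(\theta^2)$. Hence
$$\theta e^{k\pi^2/8}T_m(e^{k\theta^2},\theta)=H(k)+O(\theta^2),$$
uniformly for $0\le k\le2\kappa$. Since $H'(\kappa)>0$, (6) gives $\theta^{-2}\log\lambda_m(\theta)=\kappa+O(\theta^2)$ for both values of $m$. ∎

**Sharpness of the length in Theorem 1.** Condition (a) tests sections of length at most $N$. Testing only lengths at most $N-2$ is insufficient for every $\theta$.

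To see this, let $\beta=B(\theta)$ and $n\le N-2$. The sum (8) has at least $N$ terms, so at least one is deleted, and $W_x(\beta^c)>0$. By Lemma 8 and part 1, none of $E_0,\dots,E_{N-2}$ vanishes in $\overline{S_\theta}$. This remains true for slightly smaller $\beta$.

For such $\beta$, one of $E_{N-1}$ and $E_N$ vanishes in $S_\theta$. Its sections of length at most $N-2$ do not, because they are monomial multiples of positive rescalings of $E_0,\dots,E_{N-2}$.

## 4. Proof of Theorem 4

**Parts 1 and 2.** Apply Corollary 2 and the last assertion of Theorem 1 to $f=(1+z)^n$. Here $\theta_n<\pi$, since $1+nz+\binom n2z^2$ has nonreal zeros for $n\ge3$. The point $0$ is a zero of $z^n$.

The statements about Steiner polynomials follow from the characterization in [HHS]: a nonzero polynomial equals $\operatorname{vol}(K+zE)$ for $z\ge0$, for some compact convex $K,E\subset\mathbb R^n$, if and only if it satisfies Newton's inequalities of order $n$. Lower-dimensional bodies are allowed.

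**Part 3.** The quotients of $(1+z)^n$ are
$$\gamma_j=1+\frac{n+1}{j(n-j)} .$$
Let $\gamma_-=\min_j\gamma_j$, and let $\gamma_+$ be the maximum of $\gamma_j$ over $|j-n/2|\le(3\pi/\tau)\sqrt n$. Then
$$\log\gamma_\pm=4/n+O(n^{-2}).$$
For a constant $C>0$, put $\theta^\pm=2\tau n^{-1/2}(1\pm C/n)$. By part 3 of Theorem 3,
$$\log B(\theta^\pm)=\frac4n\pm\frac{8C}{n^2}+O(n^{-2}),$$
where the implied constant is independent of $C$ once $n$ is large in terms of $C$. Fix $C$ so large that $B(\theta^-)\le\gamma_-$ and $B(\theta^+)>\gamma_+$ for all large $n$.

The first inequality and part 1 of Theorem 3, applied to the sections of $(1+z)^n$, give $\theta_n\ge\theta^-$.

By the second inequality and the proof of part 2 of Theorem 3, the polynomial $E_m$ with $\beta=\gamma_+$ has a zero in $S_{\theta^+}$ for some
$$m<3\pi/\theta^+\le 3\pi\sqrt n/(2\tau).$$
Put $p=\lfloor(n-m)/2\rfloor$. For large $n$ we have $\gamma_j\le\gamma_+$ whenever $p<j<p+m$. So $z^pE_m(z)$ satisfies Newton's inequalities of order $n$. Part 1 of the present theorem gives $\theta_n<\theta^+$.

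**Part 4.** We use three results of Brändén and Huh [BH]:

- Lorentzian polynomials are homogeneous with nonnegative coefficients, and remain Lorentzian under linear substitutions with nonnegative coefficients.
- A nonzero bivariate form $\sum_j\binom nju_js^{n-j}t^j$ is Lorentzian exactly when $u$ is log-concave.
- Basis generating polynomials of matroids are Lorentzian.

Let $h$ be a nonzero Lorentzian polynomial of degree $n$, and let all coordinates of $z$ lie in $S_{\theta_n/2}$. Choose $\varphi\in(0,\theta_n)$ such that they all lie in $S_{\varphi/2}$. Then $z=e^{-i\varphi/2}a+e^{i\varphi/2}b$ for vectors $a,b$ with positive entries, and
$$h(z)=e^{-in\varphi/2}\,h(a+e^{i\varphi}b).$$
The polynomial $t\mapsto h(a+tb)$ is nonzero and satisfies Newton's inequalities of order $n$. By part 1, $h(z)\ne0$.

For sharpness, choose $p,q$ attaining the minimum that defines $\theta_n$. Let $X,Y$ be disjoint sets of size $M\ge n$. The $n$-subsets of $X\cup Y$ with between $p$ and $q$ elements in $X$ are the bases of a matroid. It is the truncation to rank $n$ of the direct sum of the uniform matroids of rank $q$ on $X$ and rank $n-p$ on $Y$.

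Set the variables in $X$ equal to $t$ and those in $Y$ equal to $1$. The basis polynomial becomes
$$\sum_{j=p}^q\binom Mj\binom M{n-j}t^j .$$
After multiplication by $n!/M^n$, this converges to $\sum_{j=p}^q\binom njt^j$ as $M\to\infty$. It therefore has zeros $t_M$ with $\arg t_M\to\theta_n$. By homogeneity, multiplying all variables by $e^{-i(\arg t_M)/2}$ gives zeros whose coordinates have arguments tending to $\pm\theta_n/2$. ∎

## 5. Proof of Theorem 5

The factor $e^{(\operatorname{Re}z)\cdot x}$ can be absorbed into $u$, up to normalization. After a rotation, we may assume that $\operatorname{Im}z$ is a multiple of the first coordinate vector $e_1$. By Prékopa's theorem [Pr] that marginals of log-concave functions are log-concave, the first marginal of $\mu$ has density $w(y)=e^{-y^2/2}v(y)$ with $v$ log-concave. It suffices to prove that
$$F(\zeta)=\int_{\mathbb R} e^{\zeta y}w(y)\,dy$$
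has no zero in the strip $|\operatorname{Im}\zeta|<\tau$.

Fix $0<\sigma<\tau$ and an interval $[a,b]$, with $a<b$, in the interior of the support of $w$. On this interval $w$ is positive and continuous. Consider the Riemann sums
$$F_h(\zeta)=h\,e^{a\zeta}\sum_{0\le j\le(b-a)/h}w(a+jh)\,(e^{h\zeta})^j .$$
The coefficients $w(a+jh)$ have all quotients at least $e^{h^2}$. Since $\kappa\sigma^2<1$, part 3 of Theorem 3 gives
$$\log B(\sigma h)=\kappa\sigma^2h^2+O(h^4)\le h^2$$
for small $h$. If $|\operatorname{Im}\zeta|<\sigma$, then $e^{h\zeta}\in S_{\sigma h}$. So $F_h(\zeta)\ne0$, by part 1 of Theorem 3.

First let $h\to0$, and then let $[a,b]$ exhaust the interior of the support. Both limits are locally uniform in $\zeta$. For the second limit, this holds because $v$ grows at most exponentially. The limit functions are positive on the real axis, so Hurwitz's theorem shows that $F$ has no zero in $|\operatorname{Im}\zeta|<\sigma$. Now let $\sigma\uparrow\tau$.

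For sharpness, let $\mu$ be the standard Gaussian measure conditioned on the slab $|x_1|\le3\pi/(2\tau)$. At $z=i\tau e_1$, its transform is a positive multiple of
$$\int_{-3\pi/(2\tau)}^{3\pi/(2\tau)}e^{-s^2/2}\cos(\tau s)\,ds=\frac2\tau\int_0^{3\pi/2}e^{-\kappa y^2/2}\cos y\,dy=0 .$$
∎
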